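# A short proof of the ground state expansion for generalized spin-boson models, and of its convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bräunlich, Hasler and Lange proved that the ground state energy of a massless generalized spin-boson model has an asymptotic expansion to all orders if the coupling function satisfies $\int\|G(k)\|^2(1+|k|^{-2})\,dk<\infty$. Their proof cancels the infrared divergences by resumming Feynman graphs. We give a short proof that uses no graphs, Wick expansion or renormalization. One identity shows that the Rayleigh–Schrödinger coefficients, measured in a weighted supremum norm, obey a Catalan-type inequality. This gives their theorem and shows, under the same assumption, that the expansion converges.

## 1. Introduction

### 1.1 The model

Let $H_{\rm at}$ be self-adjoint on a separable Hilbert space $\mathcal H_{\rm at}$. Assume that $E_0=\inf\sigma(H_{\rm at})$ is a simple isolated eigenvalue with unit eigenvector $\varphi$. Put $Q=1-|\varphi\rangle\langle\varphi|$, and fix $\delta>0$ with $H_{\rm at}-E_0\ge\delta Q$.

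Let $\mathcal F$ be the symmetric Fock space over $L^2(\mathbb R^3)$, with vacuum $\Omega$, number operator $N$ and field energy $H_f=d\Gamma(|k|)$. Let $G:\mathbb R^3\to\mathcal L(\mathcal H_{\rm at})$ be strongly measurable, with
$$
\int\|G(k)\|^2\,(1+|k|^{-2})\,dk<\infty. \tag{1}
$$
On $\mathcal H=\mathcal H_{\rm at}\otimes\mathcal F$ define
$$
H(\lambda)=H_0+\lambda V,\qquad H_0=H_{\rm at}+H_f,\qquad V=a(G)+a^*(G).
$$
It is standard that $V$ is symmetric on $D(H_f)$ and infinitesimally $H_f$-bounded. By the Kato–Rellich theorem, $H(\lambda)$ is self-adjoint on $D(H_0)$ and bounded below for real $\lambda$. We write
$$
E(\lambda)=\inf\sigma(H(\lambda)),\qquad \psi_0=\varphi\otimes\Omega,\qquad \bar P_0=1-|\psi_0\rangle\langle\psi_0|.
$$

The eigenvalue $E_0$ of $H_0$ is not isolated, so the Rayleigh–Schrödinger coefficients are defined in [6] through a regularization. Given numbers $E_1,E_2,\dots$ and $\eta>0$, put
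$$
R_\eta=(E_0-\eta-H_0)^{-1}\bar P_0,\qquad W_1=V-E_1,\qquad W_j=-E_j\quad(j\ge2).
$$
With all indices $j_i\ge1$, let
$$
\psi_n^\eta=\sum_{l\ge1}\ \sum_{j_1+\dots+j_l=n}R_\eta W_{j_1}\cdots R_\eta W_{j_l}\psi_0\qquad(n\ge1),
$$
$$
E_n^\eta=\sum_{l\ge2}\ \sum_{j_1+\dots+j_l=n}\langle\psi_0,W_{j_1}R_\eta W_{j_2}\cdots R_\eta W_{j_l}\psi_0\rangle\qquad(n\ge2).
$$
Set $\psi_0^\eta=\psi_0$. Splitting off the index $j_1$, and using $\psi_m^\eta\perp\psi_0$ for $m\ge1$, gives the equivalent form
$$
(H_0-E_0+\eta)\psi_n^\eta=\bar P_0\Big(\sum_{j=1}^nE_j\psi_{n-j}^\eta-V\psi_{n-1}^\eta\Big),\qquad E_n^\eta=\langle\psi_0,V\psi_{n-1}^\eta\rangle. \tag{2}
$$

### 1.2 Known results

**Theorem A** (Bräunlich, Hasler and Lange [6, Theorems 1–3]). *Assume (1).*

*(i) There is a unique real sequence $(E_n)_{n\ge1}$ such that $E_1=\langle\psi_0,V\psi_0\rangle$ and $E_n=\lim_{\eta\downarrow0}E_n^\eta$ for $n\ge2$.*

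*(ii) For this sequence, the limits $\psi_n=\lim_{\eta\downarrow0}\psi_n^\eta$ exist in $\mathcal H$.*

*(iii) Suppose that $E(\lambda)$ is a simple eigenvalue of $H(\lambda)$ for all small $\lambda\ge0$. Then, for every $n$,*
$$
\lim_{\lambda\downarrow0}\lambda^{-n}\Big(E(\lambda)-\sum_{j=0}^nE_j\lambda^j\Big)=0.
$$

Part (iii) is the main theorem of [6]. The difficulty is that individual terms of $E_n^\eta$ can diverge as $\eta\downarrow0$. The proof in [6] applies Wick's theorem, regroups the contractions into linked graphs with renormalized propagators, and estimates these graphs and their derivatives inductively. It then repeats the analysis for $\psi_n^\eta$ and applies an abstract asymptotic perturbation theory. I know of no other proof under assumption (1).

Earlier, Arai [3] obtained asymptotic expansions under infrared conditions that become stronger with the order. Griesemer and Hasler [10] proved analyticity by operator-theoretic renormalization, assuming in addition that $\int\|G(k)\|^2|k|^{-2-\nu}dk<\infty$ for some $\nu>0$.

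For particular massless models, analyticity has been proved by renormalization [11], cluster expansions [1, 2], multiscale analysis [5] and Bogoliubov diagonalization [12]. Several of these works use the special structure of their model to treat couplings more singular than (1). They do not cover general $H_{\rm at}$ and $G$ satisfying (1).

### 1.3 What is new

We exclude the trivial case $G=0$ a.e. and put
$$
\alpha=\int\frac{\|G(k)\|^2}{|k|^2}\,dk,\qquad \beta=\int\frac{\|G(k)\|^2}{|k|}\,dk,\qquad g=\max\{\alpha,\beta/\delta\}^{1/2},\qquad r=\frac1{100\,g}.
$$

**Theorem B.** *Assume (1).*

*(a) Statements (i) and (ii) of Theorem A hold.*

*(b) For complex $|\lambda|\le r$, the series*
$$
\mathcal E(\lambda)=\sum_{n\ge0}E_n\lambda^n,\qquad \psi(\lambda)=\sum_{n\ge0}\lambda^n\psi_n
$$
*converge absolutely. Moreover $\psi(\lambda)\in D(H_0)$, $H(\lambda)\psi(\lambda)=\mathcal E(\lambda)\psi(\lambda)$ and $\|\psi(\lambda)-\psi_0\|\le1/6$.*

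*(c) For real $|\lambda|\le r$ we have $E(\lambda)=\mathcal E(\lambda)$, and this eigenvalue is simple.*

A convergent power series is an asymptotic expansion of its sum. So Theorem B contains all of Theorem A, and it does not need the eigenvalue hypothesis of (iii).

The main contribution is the short proof. To my knowledge, convergence under (1) alone is also new. For example, it covers couplings with $\|G(k)\|=|k|^{-1/2}\big|\log|k|\big|^{-1}$ near $k=0$, which violate the hypothesis of [10].

### 1.4 The idea

The following formal computation motivates the proof. Let $\psi$ be an eigenvector of $H(\lambda)$. For $K=(k_1,\dots,k_m)$ let $a_K=a(k_1)\cdots a(k_m)$, and let $K_i$ be $K$ with $k_i$ removed. The identity $\langle\psi,[a_K,H(\lambda)]\psi\rangle=0$ reads
$$
\langle\psi,a_K\psi\rangle=-\lambda\sum_{i=1}^m\frac{|k_i|}{|k_1|+\dots+|k_m|}\,\Big\langle\psi,\frac{G(k_i)}{|k_i|}\,a_{K_i}\psi\Big\rangle.
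$$
The energy has dropped out. The sum on the right is a convex combination, and its only infrared singularity is the square integrable function $G(k)/|k|$. To leading order, the left side is the $\varphi$-component of the $m$-boson wave function of $\psi$. This is exactly the component that the atomic gap fails to control. We use this identity order by order in $\lambda$.

Iterated pull-through formulas for ground state wave functions go back to Fröhlich [8]; see also [7]. Our norm is of the kind used for the Kirkwood–Salsburg equations [13, Chapter 4]. Section 5 uses the familiar boson number bound and massive approximation from the existence theory of ground states [4, 9]. No result of these works is assumed.

**Normalization.** Subtract $E_0$ from $H_{\rm at}$ and replace $(G,\lambda)$ by $(G/g,g\lambda)$. The rescaling multiplies all coefficients of order $n$ by $g^{-n}$. Thus we may assume from now on that
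$$
E_0=0,\qquad \alpha\le1,\qquad \beta\le\delta,\qquad r=1/100.
$$
After a change on a null set, we may also take $G$ to be Borel.

## 2. A weighted supremum norm

Let $\mathcal K$ be the set of finite tuples $K=(k_1,\dots,k_m)$ of nonzero momenta, including the empty tuple $\emptyset$. Give the $m$-tuples the measure $dK=dk_1\cdots dk_m/m!$, and give $\emptyset$ mass one. Put
$$
h(k)=\frac{\|G(k)\|}{|k|},\qquad h(K)=\prod_ih(k_i),\qquad \omega(K)=\sum_i|k_i|.
$$

Multiplying the $m$-boson wave functions by $\sqrt{m!}$ identifies $\mathcal H$ with the symmetric functions in $L^2(\mathcal K;\mathcal H_{\rm at})$. Then $\langle\psi_0,u\rangle=\langle\varphi,u(\emptyset)\rangle$, and
$$
\begin{aligned}
(H_0u)(K)&=(H_{\rm at}+\omega(K))\,u(K),\\
(Vu)(K)&=\int G(p)^*u(p,K)\,dp+\sum_iG(k_i)\,u(K_i).
\end{aligned} \tag{3}
$$
The projection $\bar P_0$ replaces $u(\emptyset)$ by $Qu(\emptyset)$ and leaves all other values unchanged. We use these formulas pointwise whenever they make sense. A vector $u\in\mathcal H$ lies in $D(H_0)$ exactly when the first formula in (3) defines an element of $\mathcal H$.

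For $K\in\mathcal K$ define
$$
(a_Ku)(L)=u(K,L),\qquad B_K=\sum_iG(k_i)\,a_{K_i}.
$$
Evaluating (3) at the concatenated tuple $(K,L)$ gives the pull-through formulas
$$
a_KH_0=(H_0+\omega(K))\,a_K,\qquad a_KV=Va_K+B_K. \tag{4}
$$

Let $X$ be the space of symmetric Borel functions $u:\mathcal K\to\mathcal H_{\rm at}$ such that, for some $c\ge0$,
$$
\|u(K)\|\le c\,h(K)\qquad\text{for every }K\in\mathcal K.
$$
Let $\|u\|_X$ be the least such $c$. Elements of $X$ are defined everywhere, so $a_Ku$ makes sense for every $K$.

**Lemma 1.** *Every $u\in X$ lies in $D(H_f)\cap D(N)$. For all $u,v\in X$ and $K\in\mathcal K$,*
$$
|\langle u,v\rangle|\le e\,\|u\|_X\|v\|_X, \tag{5}
$$
$$
\|(Vu)(K)\|\le(\delta+\omega(K))\,h(K)\,\|u\|_X, \tag{6}
$$
$$
\|a_Ku\|_X\le h(K)\,\|u\|_X,\qquad \|B_Ku\|_X\le\omega(K)\,h(K)\,\|u\|_X. \tag{7}
$$
*Also $\|Vu\|\le C\|u\|_X$, with $C$ independent of $u$.*

*Proof.* Summing exponential series gives
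$$
\int h(K)^2\,dK=e^\alpha\le e,\qquad \int\omega(K)^2h(K)^2\,dK=\Big(\beta^2+\int\|G(k)\|^2dk\Big)e^\alpha.
$$
Together with $\sum_mm^2\alpha^m/m!<\infty$, this proves the domain statement and (5). The bounds (6) and (7) follow from
$$
h(K,L)=h(K)h(L),\qquad \int\|G(p)\|\,h(p)\,dp=\beta\le\delta,\qquad \sum_i\|G(k_i)\|\,h(K_i)=\omega(K)h(K).
$$
Squaring and integrating (6) gives the last claim. ∎

## 3. The main estimate

We construct the coefficients for all $\eta\ge0$ at once, including $\eta=0$, and write $\psi_n=\psi_n^0$. Start from $\psi_0^\eta=\psi_0$. Once $\psi_0^\eta,\dots,\psi_{n-1}^\eta$ are known to lie in $X$ for all $\eta\ge0$, define
$$
\begin{gathered}
E_n=\langle\psi_0,V\psi_{n-1}\rangle,\qquad f_n^\eta=\bar P_0\Big(\sum_{j=1}^nE_j\psi_{n-j}^\eta-V\psi_{n-1}^\eta\Big),\\
\psi_n^\eta(K)=(H_{\rm at}+\omega(K)+\eta)^{-1}f_n^\eta(K).
\end{gathered} \tag{8}
$$
For $K\ne\emptyset$ the inverse exists because $\omega(K)>0$. For $K=\emptyset$ it is taken on the range of $Q$, so that $\langle\varphi,\psi_n^\eta(\emptyset)\rangle=0$.

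For $\eta>0$, (8) is the recursion (2). For $\eta=0$, the choice of $E_n$ makes the projection $\bar P_0$ redundant. Hence, pointwise,
$$
H_0\psi_n+V\psi_{n-1}-\sum_{j=1}^nE_j\psi_{n-j}=0. \tag{9}
$$
With $\psi_{-1}=0$, this also holds for $n=0$. If $\psi_n\in X$, then (9) shows that $\psi_n\in D(H_0)$.

Put $x_n=\sup_{\eta\ge0}\|\psi_n^\eta\|_X$, so that $x_0=1$, and let
$$
s_n=\sum_{j=1}^nx_{j-1}x_{n-j},\qquad t_n=\sum_{j=1}^{n-1}x_jx_{n-j}.
$$
Both sums involve only $x_0,\dots,x_{n-1}$.

**Proposition 2.** *For every $n\ge1$, the number $E_n$ is real and*
$$
x_n\le4(s_n+t_n)<\infty. \tag{10}
$$

*Proof.* Suppose that $x_0,\dots,x_{n-1}$ are finite. We show that $E_1,\dots,E_{n-1}$ are real and that (10) holds. The proposition then follows by induction.

*Step 1: reality.* For real $\lambda$ let $\Phi=\sum_{j<n}\lambda^j\psi_j$. By (9),
$$
H(\lambda)\Phi=\Big(\sum_{j<n}E_j\lambda^j\Big)\Phi+O(\lambda^n)\qquad(\lambda\to0).
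$$
Take the inner product with $\Phi$. Since $\langle\Phi,H(\lambda)\Phi\rangle$ is real and $\|\Phi\|\to1$, we get $\sum_{j<n}(\operatorname{Im}E_j)\lambda^j=O(\lambda^n)$. Thus $E_1,\dots,E_{n-1}$ are real.

*Step 2: the component orthogonal to $\varphi$.* By (6) at $K=\emptyset$,
$$
|E_j|\le\delta\,x_{j-1}\qquad(1\le j\le n). \tag{11}
$$
The term $j=n$ of $f_n^\eta$ vanishes because $\bar P_0\psi_0=0$. Therefore (6) and (11) give
$$
\|f_n^\eta(K)\|\le\Big(\delta\sum_{j=1}^{n-1}x_{j-1}x_{n-j}+(\delta+\omega(K))\,x_{n-1}\Big)h(K)\le(\delta+\omega(K))\,s_n\,h(K).
$$
Since $H_{\rm at}\ge\delta$ on the range of $Q$, it follows that
$$
\|Q\psi_n^\eta(K)\|\le s_n\,h(K)\qquad\text{for all }K. \tag{12}
$$
Using only $H_{\rm at}\ge0$, we also get the crude bound
$$
\|\psi_n^\eta(K)\|\le\big(1+\delta/\omega(K)\big)\,s_n\,h(K)\qquad\text{for }K\ne\emptyset. \tag{13}
$$

*Step 3: the component along $\varphi$.* This component vanishes at $K=\emptyset$. Fix $K\ne\emptyset$ and $\eta\ge0$, and put $u_m=a_K\psi_m^\eta$ for $0\le m\le n$. Note that $u_0=0$.

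Each $u_m$ lies in $X$. For $m<n$ this follows from (7). For $m=n$ it follows from (13), because $\omega(K,L)\ge\omega(K)>0$ for every $L$.

Apply $a_K$ to the pointwise equation $(H_0+\eta)\psi_m^\eta=f_m^\eta$. Using (4) and $a_K\bar P_0=a_K$, we obtain for $1\le m\le n$
$$
H_0u_m+Vu_{m-1}-\sum_{j=1}^{m-1}E_ju_{m-j}=-(\omega(K)+\eta)\,u_m-B_K\psi_{m-1}^\eta. \tag{14}
$$
By Lemma 1, every term other than $H_0u_m$ lies in $\mathcal H$. Hence $u_m\in D(H_0)$.

Take the inner product of $\psi_{n-m}$ with (14), and sum over $m=1,\dots,n$. On the left side, move $H_0$, $V$ and the real numbers $E_1,\dots,E_{n-1}$ to the first argument. Collecting the terms that contain $u_l$, we find that the left side equals
$$
\sum_{l=1}^n\Big\langle H_0\psi_{n-l}+V\psi_{n-l-1}-\sum_{j=1}^{n-l}E_j\psi_{n-l-j},\ u_l\Big\rangle.
$$
This is zero by (9), so the right side sums to zero as well. We solve for the term $\langle\psi_0,u_n\rangle=\langle\varphi,\psi_n^\eta(K)\rangle$ and obtain the key identity
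$$
\langle\varphi,\psi_n^\eta(K)\rangle=-\sum_{m=1}^{n-1}\langle\psi_{n-m},a_K\psi_m^\eta\rangle-\frac1{\omega(K)+\eta}\sum_{m=1}^n\langle\psi_{n-m},B_K\psi_{m-1}^\eta\rangle. \tag{15}
$$

Only coefficients of order less than $n$ occur on the right of (15). The factor $\omega(K)$ in the bound (7) for $B_K$ cancels the denominator. Hence (5) and (7) give
$$
|\langle\varphi,\psi_n^\eta(K)\rangle|\le e\,(t_n+s_n)\,h(K).
$$
Adding (12) yields $x_n\le(1+e)s_n+e\,t_n\le4(s_n+t_n)$. ∎

## 4. Proof of Theorem B(a) and (b)

**Part (a).** We show by induction on $n$ that $\psi_n^\eta(K)\to\psi_n(K)$ for every $K$ as $\eta\downarrow0$. Suppose this holds at all lower orders. Since $x_{n-1}<\infty$, dominated convergence applies to the integral in (3) and gives $f_n^\eta(K)\to f_n^0(K)$. For fixed $K$, the inverse in (8) is norm continuous at $\eta=0$. This proves the claim at order $n$.

Since $\|\psi_n^\eta(K)\|\le x_nh(K)$, dominated convergence now gives $\psi_n^\eta\to\psi_n$ in $\mathcal H$. By (2),
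$$
E_n^\eta=\langle V\psi_0,\psi_{n-1}^\eta\rangle\longrightarrow\langle V\psi_0,\psi_{n-1}\rangle=E_n.
$$
So the real sequence constructed in (8) has the properties stated in (i) and (ii). It is unique because $E_n^\eta$ depends only on $E_1,\dots,E_{n-1}$. ∎

**Part (b).** Let $y_m=\sum_{n=1}^mx_nr^n$, with $y_0=0$. Multiplying (10) by $r^n$ and summing gives
$$
y_m\le4r(1+y_{m-1})^2+4y_{m-1}^2.
$$
Recall that $r=1/100$. If $y_{m-1}\le1/10$, the right side is at most $0.0884$. By induction,
$$
\sum_{n\ge1}x_nr^n\le\frac1{10}.
$$
By (5) and (11), both series in (b) converge absolutely for $|\lambda|\le r$. Moreover $\psi(\lambda)\in X$ and $\|\psi(\lambda)-\psi_0\|\le\sqrt e/10<1/6$.

Lemma 1 gives $\|V\psi_n\|\le Cx_n$, so (9) implies $\sum_nr^n\|H_0\psi_n\|<\infty$. Thus the series for $\psi(\lambda)$ converges in the graph norm of $H_0$. Multiplying (9) by $\lambda^n$ and summing gives $H(\lambda)\psi(\lambda)=\mathcal E(\lambda)\psi(\lambda)$. ∎

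## 5. Proof of Theorem B(c)

Fix a real $\lambda$ with $|\lambda|\le r$, and write $\psi=\psi(\lambda)$ and $\mathcal E=\mathcal E(\lambda)\in\mathbb R$. We show that states at the bottom of the spectrum cannot be orthogonal to $\psi$. Since $\bar P_0\le Q+N$ as quadratic forms, every unit vector $u$ satisfies
$$
\langle u,(Q+N)u\rangle\le\tfrac12\quad\Longrightarrow\quad|\langle\psi,u\rangle|\ge\tfrac1{\sqrt2}-\tfrac16>\tfrac12. \tag{16}
$$

For $\mu\ge0$ let
$$
H^\mu=H(\lambda)+\mu N,\qquad \Sigma_\mu=\inf\sigma(H^\mu),\qquad w(k)=|k|+\mu.
$$
Only the case $\mu=0$ is needed for Theorem A. Let $\mathcal D$ be the set of vectors in $D(H_0)$ with finitely many bosons. By the Kato–Rellich theorem, $H^\mu$ is self-adjoint with core $\mathcal D$, and its graph norm is equivalent to that of $H_0+\mu N$.

Recall that $d\Gamma(b)$ is multiplication by $\sum_ib(k_i)$. For real $b$, symmetry and Fubini's theorem give
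$$
\int b(k)\,\langle a_ku,a_kv\rangle\,dk=\langle d\Gamma(b)u,v\rangle. \tag{17}
$$
This holds if $b$ is bounded and $u,v$ have finitely many bosons. It also holds if $b\ge0$ and $u=v$. For $\varepsilon>0$ let $N_\varepsilon=d\Gamma(1_{\{w\ge\varepsilon\}})$.

**Lemma 3.** *Fix $\mu\ge0$ and $\varepsilon>0$. If $u_j\in\mathcal D$ are unit vectors with $(H^\mu-\Sigma_\mu)u_j\to0$, then*
$$
\limsup_{j\to\infty}\,\langle u_j,(Q+N_\varepsilon)u_j\rangle\le2\lambda^2.
$$

*Proof.* Let $u\in\mathcal D$ be a unit vector. Completing the square gives
$$
\langle u,(H_f+\lambda V)u\rangle=\int\Big(|k|\,\|a_ku\|^2+2\lambda\operatorname{Re}\langle a_ku,G(k)u\rangle\Big)dk\ge-\lambda^2\beta\ge-\lambda^2\delta.
$$
Hence $\delta\langle u,Qu\rangle\le\langle u,H^\mu u\rangle+\lambda^2\delta$. Since
$$
\langle u_j,H^\mu u_j\rangle\to\Sigma_\mu\le\langle\psi_0,H^\mu\psi_0\rangle=0,
$$
we obtain $\limsup_j\langle u_j,Qu_j\rangle\le\lambda^2$.

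Next put $v=(H^\mu-\Sigma_\mu)u$. By (4) and $a_kN=(N+1)a_k$, for almost every $k$ we have $a_ku\in\mathcal D$ and
$$
a_kv=(H^\mu-\Sigma_\mu+w(k))\,a_ku+\lambda G(k)u.
$$
Take the inner product with $a_ku$, use $H^\mu\ge\Sigma_\mu$, and divide by $w(k)\ge|k|$. This gives
$$
\|a_ku\|^2\le|\lambda|\,h(k)\,\|a_ku\|+w(k)^{-1}\operatorname{Re}\langle a_ku,a_kv\rangle,
$$
and therefore
$$
\|a_ku\|^2\le\lambda^2h(k)^2+2w(k)^{-1}\operatorname{Re}\langle a_ku,a_kv\rangle.
$$
Integrate over $\{w\ge\varepsilon\}$. By (17) and $\alpha\le1$,
$$
\langle u,N_\varepsilon u\rangle\le\lambda^2+2\|Mu\|\,\|v\|,\qquad M=d\Gamma\big(w^{-1}1_{\{w\ge\varepsilon\}}\big).
$$
Since $w^{-1}1_{\{w\ge\varepsilon\}}\le\varepsilon^{-2}w$, we have $\|Mu\|\le\varepsilon^{-2}\|(H_0+\mu N)u\|$. Along the sequence $u_j$ this quantity stays bounded, while $\|v\|\to0$. Hence $\limsup_j\langle u_j,N_\varepsilon u_j\rangle\le\lambda^2$. ∎

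**Every ground state is a multiple of $\psi$.** Suppose that $H(\lambda)\chi=E(\lambda)\chi$ and $\|\chi\|=1$. Choose unit vectors $u_j\in\mathcal D$ converging to $\chi$ in graph norm, and apply Lemma 3 with $\mu=0$. Fatou's lemma, followed by monotone convergence as $\varepsilon\downarrow0$, gives
$$
\langle\chi,(Q+N)\chi\rangle\le2\lambda^2<\tfrac12.
$$
By (16), $\langle\psi,\chi\rangle\ne0$. Eigenvectors for different eigenvalues are orthogonal, so $E(\lambda)=\mathcal E$. The eigenvalue is simple, since otherwise some ground state would be orthogonal to $\psi$.

At this point Theorem A is completely proved. The last step removes its eigenvalue hypothesis.

**The equality $E(\lambda)=\mathcal E$ holds unconditionally.** Take $\mu=\varepsilon>0$, so that $N_\varepsilon=N$. Since $\Sigma_\mu\in\sigma(H^\mu)$ and $\mathcal D$ is a core, a sequence $u_j$ as in Lemma 3 exists. By that lemma and (16), $|\langle\psi,u_j\rangle|>1/2$ for large $j$. We have $\psi\in D(H_0)\cap D(N)$, and so
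$$
(\mathcal E-\Sigma_\mu)\langle\psi,u_j\rangle+\mu\langle N\psi,u_j\rangle=\langle\psi,(H^\mu-\Sigma_\mu)u_j\rangle\longrightarrow0.
$$
It follows that $|\mathcal E-\Sigma_\mu|\le2\mu\|N\psi\|$. For every unit vector $u\in\mathcal D$, therefore,
$$
\langle u,H(\lambda)u\rangle=\lim_{\mu\downarrow0}\langle u,H^\mu u\rangle\ge\lim_{\mu\downarrow0}\Sigma_\mu=\mathcal E.
$$
Since $\mathcal D$ is a core, $H(\lambda)\ge\mathcal E$. Thus $\psi$ is a ground state, and $E(\lambda)=\mathcal E$ is simple by the preceding step. This completes the proof of Theorem B. ∎
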